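\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Co-rotating and travelling gSQG patches]{A short proof of the existence and regularity of co-rotating and travelling patches for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Qin, Zhan and Zou on co-rotating and travelling patches for the gSQG equation with $\alpha\in[1,2)$. In a weighted Wiener algebra, the contour dynamics functional is a bounded trilinear map composed with a binomial series, so its smoothness needs no nonlinear estimate. One argument covers all $\alpha\in(0,2)$, and it gives convex patches with real analytic boundary without a bootstrap.
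\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{1-1}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad
\mathbf v=\nabla^\perp(K_\alpha*\vartheta)\qquad\text{in }\R^2\times\R,
\end{equation}
where $0<\alpha<2$, $\nabla^\perp=(\partial_2,-\partial_1)$, and
\[
K_\alpha(\xi)=\frac{C_\alpha}{2\pi|\xi|^\alpha},\qquad
C_\alpha=\frac{\Gamma(\alpha/2)}{2^{1-\alpha}\Gamma(1-\alpha/2)}.
\]
The family was introduced in \cite{Cor}. It contains the SQG equation at $\alpha=1$, and the limit $\alpha\to0$ corresponds to the 2D Euler equation. By a global solution we mean a bounded $\vartheta$ with $\mathbf v\in L^1_{\rm loc}$ and $\iint\vartheta(\partial_t\varphi+\mathbf v\cdot\nabla\varphi)=0$ for all $\varphi\in C_c^\infty(\R^2\times\R)$.

Patches in rigid motion are a basic source of global solutions. Rotating patches near a disk were found by Burbea \cite{Burb} for the Euler equation, by Hassainia and Hmidi \cite{Has} for $\alpha\in(0,1)$, and by Castro, C\'ordoba and G\'omez-Serrano \cite{Cas1} for $\alpha\in[1,2)$. The last authors also obtained analytic boundaries in \cite{Cas2}.

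A second family consists of several small patches near a relative equilibrium of point vortices. Turkington \cite{T} constructed such Euler flows variationally. Hmidi and Mateu \cite{HM} applied the implicit function theorem to the contour dynamics equation and obtained co-rotating and travelling pairs for $\alpha\in[0,1)$. In that range, Garc\'ia \cite{Gar} treated polygons, and Hassainia and Wheeler \cite{HW} treated general non-degenerate configurations. Cao, Qin, Zhan and Zou \cite{CQZZ} constructed polygons and travelling pairs for $\alpha\in[1,2)$, and proved that the patches are smooth and convex. Asymmetric and general configurations in this range are due to Cuba and Ferreira \cite{CF} and to Cuba \cite{Cu}.

The proofs for $\alpha\ge1$ in \cite{CQZZ,CF,Cu} use the Sobolev-type spaces of \cite{Cas1}, which differ for $\alpha=1$ and $\alpha>1$. Most of the work in \cite{CQZZ} goes into estimating high derivatives of the singular integral and of its Gateaux derivative, and then into a bootstrap. We show that these steps can be removed.

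We first fix notation. Identify $\R^2$ with $\mathbb C$, and write $\xi\wedge\zeta=\operatorname{Im}(\bar\xi\zeta)$ and $\T=\R/2\pi\mathbb Z$. For a positive function $R$ on $\T$ put $z(x)=R(x)e^{ix}$, and let $D_0^\e$ be the domain bounded by the curve $\e z$. Given $d>0$ and $m\ge2$, set $\omega=e^{2\pi i/m}$, $p_j=d(1-\omega^j)$, and
\begin{equation}\label{1-2}
\vartheta_{0,\e}=\frac1{\e^2}\sum_{j=0}^{m-1}\gamma_j\,\chi_{D_j^\e},\qquad D_j^\e=p_j+\omega^jD_0^\e .
\end{equation}
We look for solutions in which $\vartheta_{0,\e}$ is carried by a rigid velocity field $\Lambda V$, with $\Lambda\in\R$. There are two configurations.
\begin{itemize}
\item \emph{Co-rotating:} all $\gamma_j=1$, $V(\xi)=-i(\xi-d)$ and $\Lambda=\Omega$.
\item \emph{Travelling:} $m=2$, $\gamma_0=1$, $\gamma_1=-1$, $V(\xi)=i$ and $\Lambda=W$.
\end{itemize}
The speeds $\Lambda^*$ of the corresponding point vortices are
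\begin{equation}\label{1-3}
\Omega_\alpha^*=-\frac{\alpha C_\alpha}{4d^{2+\alpha}}\sum_{j=1}^{m-1}\Big(2\sin\frac{\pi j}{m}\Big)^{-\alpha},
\qquad W_\alpha^*=\frac{\alpha C_\alpha}{2(2d)^{1+\alpha}} .
\end{equation}
The contour dynamics equation says that the relative velocity is tangent to $\partial D_0^\e$. It reads
\begin{equation}\label{1-4}
C_\alpha\,\e^{-1-\alpha}N(R)+E(\e,R)-\Lambda M(\e,R)=0,
\end{equation}
where
\[
N(R)(x)=\frac1{2\pi}\int_\T\frac{z'(x+y)\wedge z'(x)}{|z(x+y)-z(x)|^\alpha}\,dy,\qquad
E=U\wedge z',\qquad M=V(\e z)\wedge z'.
\]
Here $U$ is the velocity induced by the other patches. With $\mathbf k(\xi)=\nabla^\perp K_\alpha(\xi)=\frac{i\alpha C_\alpha}{2\pi}\xi|\xi|^{-2-\alpha}$, it is given by
\begin{equation}\label{1-5}
U(x)=\sum_{j=1}^{m-1}\gamma_j\int_\T\int_0^1\mathbf k\big(\e z(x)-p_j-\e s\,\omega^jz(y)\big)R(y)^2\,s\,ds\,dy .
\end{equation}
Dividing \eqref{1-4} by $R$ and applying Green's formula to $U$ gives equations (1.3) and (1.6) of \cite{CQZZ}, up to the sign convention for $\Omega$. Keeping $U$ as an area integral avoids an apparent singularity at $\e=0$.

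Our spaces are built from the measure and the numbers
\[
d\nu(y)=\frac{dy}{2\pi|e^{iy}-1|^\alpha},\qquad \lambda_n=\int_\T(1-\cos ny)\,d\nu(y).
\]
For $\rho\in\{0,1\}$, let $A_\rho$ and $X_\rho$ consist of the functions $g=\sum_{n\in\mathbb Z}g_ne^{inx}$ with finite norms
\[
\|g\|_{A_\rho}=\sum_n e^{\rho|n|}|g_n|,\qquad
\|g\|_{X_\rho}=\sum_n(1+|n|\lambda_n)\,e^{\rho|n|}|g_n| .
\]
We regard them as real Banach spaces, and a superscript $\R$ denotes the subspace of real-valued functions. Functions in $X_1$ extend holomorphically to the strip $|\operatorname{Im}x|<1$. Constants may depend on $\alpha$, $m$ and $d$.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,2)$, $m\ge2$ and $d>0$. For every sufficiently small $\e>0$ there are $\Omega_\alpha\in\R$ and $R(x)=1+\sum_{n\ge2}a_n\cos nx$ with
\[
\Omega_\alpha=\Omega_\alpha^*+O(\e^2),\qquad\|R-1\|_{X_1}=O(\e^{2+\alpha}),
\]
such that, in the co-rotating configuration, $\vartheta_{0,\e}\big(d+e^{i\Omega_\alpha t}(\xi-d)\big)$ is a global solution of \eqref{1-1}.
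\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha\in(0,2)$ and $d>0$. For every sufficiently small $\e>0$ there are $W_\alpha\in\R$ and $R(x)=1+\sum_{n\ge2}a_n\cos nx$ with
\[
W_\alpha=W_\alpha^*+O(\e^2),\qquad\|R-1\|_{X_1}=O(\e^{2+\alpha}),
\]
such that, in the travelling configuration, $\vartheta_{0,\e}(\xi-iW_\alpha t)$ is a global solution of \eqref{1-1}.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\alpha\in(0,2)$. In either configuration there is $\e_1>0$ with the following property. If $0<\e<\e_1$, $\|R-1\|_{H^3}<\e_1$, and $R$ solves \eqref{1-4} for some $\Lambda\in\R$, then $R$ is real analytic and $D_0^\e$ is strictly convex. In particular, this holds for the patches in Theorems \ref{thm1} and \ref{thm2} when $\e$ is small.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{CQZZ}, where $\alpha\in[1,2)$, the error in the speed is $O(\e^\alpha)$, and $\e=0$ stands for the point vortices themselves. Smallness is left implicit in the statement of \cite[Theorem 1.3]{CQZZ}. The proof there concerns $R=1+\e^{1+\alpha}f$ with $\e$ small and $f$ in a fixed ball of a space embedded in $H^3$. Theorem \ref{thm3} covers all such $R$ and assumes no symmetry. Analyticity was expected in \cite{HW} for $\alpha<1$.
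\end{remark}

The proof rests on the factorization
\begin{equation}\label{1-6}
N(R)=\int_\T(\delta_yz'\wedge z')\,|Q_yz|^{-\alpha}\,d\nu(y),\qquad
\delta_yg=g(\cdot+y)-g,\quad Q_yg=\frac{\delta_yg}{e^{iy}-1}.
\end{equation}
The quotient $Q_yz$ is bounded in the Banach algebra $A_\rho$, uniformly in $y$. The whole singularity therefore falls on the linear expression $\delta_yz'$. For an $\ell^1$ norm of Fourier coefficients, taking the norm inside the integral costs only a constant factor: the resulting weight is comparable to the symbol $|n|(\lambda_n-\lambda_1)$ of the linearized operator. This is true for every $\alpha\in(0,2)$, including the logarithmic case $\alpha=1$.

Several ingredients are borrowed. Solving for the shape by the implicit function theorem, and using the speed to cancel the first Fourier mode, is the scheme of \cite{HM}. The tangential subtraction in \eqref{1-6} is standard, see \cite{Gan}. The linearized spectrum is known from \cite{Has,Cas1}, and we rederive the little we need. Working directly in an analytic class follows \cite{Cas2}. Wiener algebras, with or without exponential weights, have long been used for interface evolution, for instance for vortex sheets \cite{DR} and the Muskat problem \cite{CCGS,GGPS}. Our contribution is to use them, through \eqref{1-6}, for steady gSQG patches. Only textbook analysis is quoted in the proofs.

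Section 2 constructs the co-rotating solutions, and Section 3 the travelling ones. Section 4 proves analyticity and convexity. The appendix contains the elementary properties of $\lambda_n$.

\section{Existence of co-rotating global solutions for the gSQG equation}

Let $\mathbf v_0$ be the velocity of $\vartheta_{0,\e}$, let $\mathbf u=\mathbf v_0-\Lambda V$, and let $\Phi(\xi)=d+\omega(\xi-d)$, so that $\Phi(D_j^\e)=D_{j+1}^\e$. Apart from the form \eqref{1-2} and the fact that $V$ generates a rigid motion, we use only three properties of the configuration:
\begin{enumerate}
\item[(a)] $\mathbf u\circ\Phi=\pm\omega\mathbf u$;
\item[(b)] $\gamma_{m-j}=\gamma_j$ for $1\le j\le m-1$, and $V(\bar\xi)=-\overline{V(\xi)}$;
\item[(c)] $M(\e,1)=\kappa\sin x$ and $E(0,1)=\kappa\Lambda^*\sin x$ for some constant $\kappa>0$.
\end{enumerate}
In the co-rotating case, (a) holds with the plus sign because $\vartheta_{0,\e}\circ\Phi=\vartheta_{0,\e}$, and (b) is clear. Property (c) holds with $\kappa=d$. Indeed, $i\wedge ie^{ix}=\sin x$ and $M(\e,1)=id\wedge ie^{ix}$. Moreover $p_{m-j}=\bar p_j$ and $\operatorname{Re}p_j=|p_j|^2/(2d)$, so at $(\e,R)=(0,1)$,
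\[
U=\pi\sum_{j=1}^{m-1}\mathbf k(-p_j)=-\frac{i\alpha C_\alpha}{4d}\sum_{j=1}^{m-1}|p_j|^{-\alpha}=id\,\Omega_\alpha^* .
\]

For $\alpha\ge1$ the velocity is unbounded near the boundary, so we first check that \eqref{1-4} does produce solutions.

\begin{lemma}\label{lem2-1}
Suppose that $R\in C^2$ is positive and solves \eqref{1-4}, and that the sets $D_j^\e$ have disjoint closures. Then $\vartheta_{0,\e}$, transported by the flow of $\Lambda V$, is a global solution of \eqref{1-1}.
\end{lemma}

\begin{proof}
By Green's formula, the velocity induced by $D_0^\e$ is $\mathbf w=\e^{-2}\int_{\partial D_0^\e}K_\alpha(\cdot-\zeta)\,d\zeta$, which lies in $L^1_{\rm loc}$. Replacing $|\xi|^{-\alpha}$ by $(|\xi|^2+\tau^2)^{-\alpha/2}$ in the kernel gives smooth divergence-free fields $\mathbf w_\tau$, which converge to $\mathbf w$ in $L^1_{\rm loc}$ as $\tau\to0$. The field $\mathbf u-\mathbf w$ is smooth and divergence-free near $\overline{D_0^\e}$.

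For $\varphi\in C_c^\infty(\R^2)$, apply the divergence theorem to $\varphi\,(\mathbf u-\mathbf w+\mathbf w_\tau)$ on $D_0^\e$ and let $\tau\to0$. The integrand of $N$ is $O(|y|^{1-\alpha})$, so dominated convergence gives
\[
\int_{D_0^\e}\mathbf u\cdot\nabla\varphi
=\e\int_\T\varphi(\e z)\big[C_\alpha\e^{-1-\alpha}N+E-\Lambda M\big]\,dx=0 .
\]
By (a), the integral over each $D_j^\e$ vanishes as well. Thus $\int\vartheta_{0,\e}\,\mathbf u\cdot\nabla\varphi=0$. Since the velocity law commutes with rotations and translations, this is the weak form of \eqref{1-1} in the moving frame.
\end{proof}

\subsection{Regularity and linearization of the functional}

Since $e^{\rho|n+l|}\le e^{\rho|n|}e^{\rho|l|}$, the space $A_\rho$ is a commutative Banach algebra, and complex conjugation is an isometry of it. The same holds for $C(S;A_\rho)$ when $S$ is compact. For a constant $c\ne0$ and $\beta\in\R$, the binomial series
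\begin{equation}\label{2-1}
|u|^\beta=|c|^\beta\sum_{l\ge0}\binom{\beta/2}{l}\Big(\frac{u\bar u}{|c|^2}-1\Big)^l
\end{equation}
shows that $u\mapsto|u|^\beta$ is a $C^\infty$ map from a neighborhood of $c$ in $C(S;A_\rho)$ into $C(S;A_\rho)$.

\begin{lemma}\label{lem2-2}
For $\rho\in\{0,1\}$, the maps $N$, $E$ and $M$ are $C^\infty$ from a neighborhood of $(\e,R)=(0,1)$ in $\R\times X_\rho^\R$ into $A_\rho^\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemA}(ii), the weights $1+|n|\lambda_n$ at consecutive integers are comparable, and $\lambda_n\ge\lambda_1$ for $n\neq0$. Hence $R\mapsto z$ is bounded on $X_\rho$, and $\|g'\|_{A_\rho}\le C\|g\|_{X_\rho}$.

The operator $Q_y$ multiplies $g_n$ by $(e^{iny}-1)/(e^{iy}-1)$, a trigonometric polynomial in $y$ of modulus at most $|n|$. So $Q$ is a bounded linear map from $X_\rho$ to $C(\T;A_\rho)$. Since $|Q_ye^{ix}|^2=1$, formula \eqref{2-1} with $u\bar u=|Qz|^2$ and $c=1$ shows that $R\mapsto|Qz|^{-\alpha}\in C(\T;A_\rho)$ is smooth near $R=1$. Next, Lemma \ref{lemA}(iii) gives
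\[
\int_\T\|\delta_yg'\|_{A_\rho}\,d\nu(y)=\sum_n|n|e^{\rho|n|}|g_n|\int_\T|e^{iny}-1|\,d\nu(y)\le C\|g\|_{X_\rho}.
\]
Therefore the real trilinear map
\[
(g,\tilde g,q)\longmapsto\int_\T(\delta_yg'\wedge\tilde g')\,q(y)\,d\nu(y)
\]
is bounded from $X_\rho\times X_\rho\times C(\T;A_\rho)$ to $A_\rho$. By \eqref{1-6}, $N(R)$ is its value at $(z,z,|Qz|^{-\alpha})$. So $N$ is smooth.

For $E$, take $S=[0,1]\times\T$, with variables $(s,y)$. The argument of $\mathbf k$ in \eqref{1-5} is a continuous polynomial in $(\e,R)$ with values in $C(S;A_\rho)$, and at $\e=0$ it equals the constant $-p_j\ne0$. By \eqref{2-1}, $U$ and hence $E$ are smooth. Finally, $M$ is a continuous polynomial in $(\e,R)$.
\end{proof}

Let $P$ be the projection onto the Fourier modes $|n|\ge2$.

\begin{lemma}\label{lem2-3}
We have $N(1)=0$, and $L=DN(1)$ is the Fourier multiplier with symbol $-in(\lambda_n-\lambda_1)$. In particular, $L$ is an isomorphism from $PX_\rho^\R$ onto $PA_\rho^\R$.
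\end{lemma}

\begin{proof}
Write $\tilde R=R(x+y)$. Then
\begin{align*}
z'(x+y)\wedge z'(x)&=-(R\tilde R+R'\tilde R')\sin y+(R\tilde R'-R'\tilde R)\cos y,\\
|Q_yz|^2&=R\tilde R+|Q_yR|^2 .
\end{align*}
Hence $N(1)=-\int\sin y\,d\nu=0$. The product rule for the trilinear map above allows us to linearize under the integral sign. For $R=1+h$ this gives
\[
Lh=\int_\T\Big[\delta_yh'\,\cos y-\Big(1-\frac\alpha2\Big)\big(h+h(\cdot+y)\big)\sin y\Big]d\nu(y).
\]
Insert $h=e^{inx}$ and discard the terms that are odd in $y$. By Lemma \ref{lemA}(i), the symbol is
\[
in\int_\T\big[(\cos ny-1)\cos y+(1-\cos y)\cos ny\big]\,d\nu=-in(\lambda_n-\lambda_1).
\]
For $|n|\ge2$, Lemma \ref{lemA}(ii) gives $\lambda_n\ge\lambda_n-\lambda_1\ge(1-\lambda_1/\lambda_2)\lambda_n>0$. So the modulus of the symbol is comparable to $1+|n|\lambda_n$.
\end{proof}

\subsection{Solving the equation}

Write $R=1+\ell+h$, with $\ell\in\operatorname{span}_\R\{1,\cos x,\sin x\}$ and $h=Ph$. We treat $a=(\e,\eta,\mu,\ell)\in\R^6$ as a free parameter and set
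\[
G(a,h)=C_\alpha N(R)+\eta E(\e,R)-\mu M(\e,R).
\]
Equation \eqref{1-4} is the equation $G=0$ with $\eta=\e^{1+\alpha}$ and $\mu=\eta\Lambda$.

\begin{lemma}\label{lem2-4}
There are $r>0$, a ball $B\subset\R^6$ centered at $0$, and a smooth map $a\mapsto h_a$ from $B$ to $PX_1^\R$ with $h_0=0$, such that for all $a\in B$:
\begin{enumerate}
\item[(i)] $h_a$ is the unique solution of $PG(a,h)=0$ in $\{h\in PX_0^\R:\|h\|_{X_0}<r\}$;
\item[(ii)] $\|h_a\|_{X_1}\le C\|PG(a,0)\|_{A_1}$;
\item[(iii)] if $\ell=0$, then $h_a$ is even and $G(a,h_a)$ is a multiple of $\sin x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem2-2} and \ref{lem2-3}, the implicit function theorem applies to $PG$ at $(a,h)=(0,0)$ for both values of $\rho$. With $\rho=0$ it gives $r$ and uniqueness. With $\rho=1$ it gives $h_a$. Shrinking $B$ so that $\|h_a\|_{X_0}\le\|h_a\|_{X_1}<r$, we obtain (i).

As $a\to0$, the mean value inequality gives
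\[
\|PG(a,0)+C_\alpha Lh_a\|_{A_1}=o(1)\|h_a\|_{X_1}.
\]
Since $L$ is invertible on these modes, (ii) follows after shrinking $B$ again.

For (iii), replace $R(x)$ by $R(-x)$. This replaces $z(x)$ by $\overline{z(-x)}$, and $z'(x)$ by $-\overline{z'(-x)}$. We have $\bar\xi\wedge\bar\zeta=-\xi\wedge\zeta$ and $\mathbf k(\bar\xi)=-\overline{\mathbf k(\xi)}$. Using (b) and the substitutions $y\to-y$, $j\to m-j$, we see that $N$, $E$ and $M$ all transform by $g(x)\mapsto-g(-x)$. If $\ell=0$, then (i) shows that $h_a$ is even, and so $G(a,h_a)$ is odd. An odd function annihilated by $P$ is a multiple of $\sin x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\eta=\e^{1+\alpha}$ and $a=(\e,\eta,\eta\Lambda,0)$, with $\e>0$ small and $|\Lambda-\Lambda^*|\le1$. All estimates below are uniform in $\Lambda$. Let $b(g)=\frac1\pi\int_\T g\sin x\,dx$. By Lemma \ref{lem2-4}(iii), it remains to solve the scalar equation $b(G(a,h_a))=0$.

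By (c), we have in $A_1$
\[
G(a,0)=\eta\big[E(\e,1)-\kappa\Lambda\sin x\big]=\eta\big[\kappa(\Lambda^*-\Lambda)\sin x+O(\e)\big].
\]
Since $P\sin x=0$, Lemma \ref{lem2-4}(ii) gives $\|h_a\|_{X_1}=O(\e\eta)=O(\e^{2+\alpha})$. Consequently
\[
G(a,h_a)=G(a,0)+C_\alpha Lh_a+O(\e\eta^2),\qquad b(Lh_a)=0 .
\]
Shifting $x$ and $y$ by $\pi$ in \eqref{1-5} shows that $E(-\e,1)(x+\pi)=-E(\e,1)(x)$. Hence the smooth function $\e\mapsto b(E(\e,1))$ is even, and so it equals $\kappa\Lambda^*+O(\e^2)$. Altogether,
\[
\eta^{-1}\,b(G(a,h_a))=\kappa(\Lambda^*-\Lambda)+O(\e^2).
\]
The left side is continuous in $\Lambda$. By the intermediate value theorem it vanishes at some $\Lambda=\Lambda^*+O(\e^2)$. Then $R=1+h_a$ solves \eqref{1-4}. For small $\e$, $R$ is positive and the patches have disjoint closures, so Lemma \ref{lem2-1} finishes the proof.
\end{proof}

\begin{remark}
At $a=0$ we have $\partial_\mu\,b(G(a,h_a))=-\kappa\ne0$. So the zero found above is unique, and the solution depends smoothly on $\e>0$.
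\end{remark}

\section{Existence of travelling global solutions for the gSQG equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to verify (a)--(c), since Section 2 then applies word for word. Now $\omega=-1$, $\Phi(\xi)=2d-\xi$ and $\vartheta_{0,\e}\circ\Phi=-\vartheta_{0,\e}$. The stream function therefore changes sign under $\Phi$, which gives $\mathbf v_0\circ\Phi=\mathbf v_0$. As $V=i$ is constant, (a) holds with the minus sign, and (b) is clear. Finally, $M(\e,1)=i\wedge ie^{ix}=\sin x$, and at $(\e,R)=(0,1)$,
\[
U=-\pi\,\mathbf k(-2d)=\frac{i\alpha C_\alpha}{2(2d)^{1+\alpha}}=iW_\alpha^* .
\]
So (c) holds with $\kappa=1$.
\end{proof}

\section{Regularity and convexity}

Regularity follows from Lemma \ref{lem2-4}(i): the only small solution in $X_0$ is the one found in $X_1$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\lambda_n\le|n|\lambda_1$, the Cauchy--Schwarz inequality gives
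\[
\|R-1\|_{X_0}\le C\|R-1\|_{H^3}\le C\e_1 .
\]
Write $R=1+\ell+h$ as before, and put $\eta=\e^{1+\alpha}$, $\mu=\eta\Lambda$ and $a=(\e,\eta,\mu,\ell)$. Then $G(a,h)=0$. Applying $b$ to this equation, we get
\[
\mu\,b(M(\e,R))=C_\alpha\,b(N(R))+\eta\,b(E(\e,R)).
\]
By Lemma \ref{lem2-2} with $\rho=0$, the right side is $O(\e_1)$ and $b(M(\e,R))=\kappa+O(\e_1)$. Hence $\mu=O(\e_1)$, and so $|a|+\|h\|_{X_0}=O(\e_1)$.

For small $\e_1$, Lemma \ref{lem2-4}(i) now gives $h=h_a$. Thus $R\in X_1$, so $R$ is real analytic, and $\|R-1\|_{C^2}\le C\|R-1\|_{X_1}=O(\e_1)$. The curvature of the simple closed curve $\partial D_0^\e$ is
\[
\frac{R^2+2R'^2-RR''}{\e\,(R^2+R'^2)^{3/2}}=\frac{1+O(\e_1)}{\e}>0,
\]
so $D_0^\e$ is strictly convex. The last assertion of the theorem follows from the embedding $X_1\subset H^3$.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{lemA}
Let $0<\alpha<2$. Then $\lambda_0=0$, $\lambda_{-n}=\lambda_n$, and the following hold.
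\begin{enumerate}
\item[(i)] $\displaystyle\Big(1-\frac\alpha2\Big)\int_\T\sin ny\,\sin y\,d\nu=-n\int_\T(1-\cos y)\cos ny\,d\nu$ for all $n\in\mathbb Z$.
\item[(ii)] $0<\lambda_{n+1}-\lambda_n\le\lambda_1$ for all $n\ge0$.
\item[(iii)] $\displaystyle\int_\T|e^{iny}-1|\,d\nu\le C\lambda_n$ for all $n\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $(2-2\cos y)^{1-\alpha/2}\sin ny$ is periodic and absolutely continuous, so its derivative has integral zero. This is the stated identity.

(ii) Let $I_n=\lambda_{n+1}-\lambda_n$. By the product-to-sum formulas, the two integrals in (i) equal $\frac12(I_n+I_{n-1})$ and $\frac12(I_n-I_{n-1})$, respectively. Hence
\[
I_n=\frac{n-1+\alpha/2}{n+1-\alpha/2}\,I_{n-1}\qquad(n\ge1).
\]
The fraction lies in $(0,1)$, and $I_0=\lambda_1>0$.

(iii) We may assume $n\ge1$. On $(0,\pi]$, $|e^{iy}-1|$ is comparable to $y$. After the substitution $s=ny$, it suffices to show that
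\[
\int_0^{n\pi}\Big|\sin\frac s2\Big|\,s^{-\alpha}\,ds\le C\int_0^{n\pi}\sin^2\frac s2\;s^{-\alpha}\,ds .
\]
On $[0,\pi]$ both integrals are finite and positive, because $\alpha<2$. On each interval $[l\pi,(l+1)\pi]$ with $l\ge1$, the weight $s^{-\alpha}$ varies by a factor of at most $4$, while $|\sin\frac s2|$ and $\sin^2\frac s2$ have integrals $2$ and $\pi/2$. Summing over $l$ proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burb} J. Burbea, Motions of vortex patches, \emph{Lett. Math. Phys.} 6 (1982), 1--16.

\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan and C. Zou, Existence and regularity of co-rotating and travelling global solutions for the generalized SQG equation, arXiv:2103.03992.

\bibitem{Cas1} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations, \emph{Duke Math. J.} 165 (2016), 935--984.

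\bibitem{Cas2} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, Uniformly rotating analytic global patch solutions for active scalars, \emph{Ann. PDE} 2 (2016), Art. 1.

\bibitem{CCGS} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain, On the global existence for the Muskat problem, \emph{J. Eur. Math. Soc.} 15 (2013), 201--227.

\bibitem{Cor} D. C\'ordoba, M. A. Fontelos, A. M. Mancho and J. L. Rodrigo, Evidence of singularities for a family of contour dynamics equations, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 5949--5952.

\bibitem{Cu} E. Cuba, Existence of vortex patch equilibria for active scalar equations, arXiv:2412.00236.

\bibitem{CF} E. Cuba and L. C. F. Ferreira, Existence of asymmetric vortex patch for the generalized SQG equations, arXiv:2212.05368.

\bibitem{DR} J. Duchon and R. Robert, Global vortex sheet solutions of Euler equations in the plane, \emph{J. Differential Equations} 73 (1988), 215--224.

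\bibitem{Gan} F. Gancedo, Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces, \emph{Adv. Math.} 217 (2008), 2569--2598.

\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, Global regularity for gravity unstable Muskat bubbles, arXiv:1902.02318.

\bibitem{Gar} C. Garc\'ia, Vortex patches choreography for active scalar equations, \emph{J. Nonlinear Sci.} 31 (2021), Paper No. 75.

\bibitem{Has} Z. Hassainia and T. Hmidi, On the V-states for the generalized quasi-geostrophic equations, \emph{Comm. Math. Phys.} 337 (2015), 321--377.

\bibitem{HW} Z. Hassainia and M. H. Wheeler, Multipole vortex patch equilibria for active scalar equations, \emph{SIAM J. Math. Anal.} 54 (2022), 6054--6095.

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating vortex pairs for active scalar equations, \emph{Comm. Math. Phys.} 350 (2017), 699--747.

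\bibitem{T} B. Turkington, Corotating steady vortex flows with $N$-fold symmetry, \emph{Nonlinear Anal.} 9 (1985), 351--369.

\end{thebibliography}

\end{document}
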